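\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{natbib}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\title{\textbf{Generic normality of conditional extremes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The conditional extremes model describes a stationary time series around an extreme event by means of location and scale normings and a residual process. It provides no parametric form for the residuals, and the Gaussian assumptions made in practice are regarded as a convenience. In this paper we show that they are the generic case. For an arbitrary random vector and almost every weighted sum of its components, any conditional limit given that sum is Gaussian, provided that the scale of the residuals is unbounded relative to that of the excess. For the Heffernan--Tawn normings $\alpha x$ and $x^{\beta}$ with $\beta>0$, it also follows that $\beta=1/2$, and $\alpha$ and the residual covariance are given by the gradient and Hessian of one convex function. No density, Markov property or uniformity of convergence is assumed. Normality and $\beta=1/2$ also hold when we condition on a single observation of almost any linear filter of a stationary series. For a pair of variables there are only countably many exceptional directions, and we show that this is the only restriction on the exceptions.
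\end{abstract}
{\bf Keywords:} conditional extremes, asymptotic independence, time series extremes, Gaussian residuals, limit sets

\section{Introduction}\label{Intro}

The damage done by a heatwave or a flood depends on a whole run of observations. A model for such events must therefore say how a process behaves given that one of its values, or a weighted average of several, is large. For environmental series, which are often asymptotically independent, the standard tool is the conditional extremes model of \citet{HT04}. If $\{X_n\}_{n\in\Z}$ is stationary with Laplace margins and $A$ is a finite set of non-zero lags, the model in its usual form \citep{KPT13} states that
\begin{equation}\label{HT}
\left.\bigg(X_0-u,\ \Big(\frac{X_j-\alpha_jX_0}{X_0^{\beta_j}}\Big)_{j\in A}\bigg)\,\right|\,X_0>u\ \xrightarrow{D}\ (E,\bm Z_A),\qquad u\to\infty .
\end{equation}
Here $E$ is unit exponential and independent of the residual vector $\bm Z_A$, whose margins are non-degenerate.

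Univariate extreme value theory is useful because the existence of a limit determines its form. For (\ref{HT}) no such result has been available, and in particular the general theory of \citet{HR07} leaves the law of $\bm Z_A$ free. \citet{HT04} treat the residuals as Gaussian only as a working assumption. \citet{WT22} and \citet{AP23}, who need models for large blocks of observations, give them a Gaussian copula. The latter authors draw attention to three gaps. Their copula is not in general backed by theory. There is little theory from which to obtain structure for the exponents $\beta_j$. It is also not known how the parameters before an extreme event are related to those after it.

Existing results on the form of the limit start from strong assumptions on the distribution. For Markov chains, \citet{PSTB17} obtain the limit at all lags from that at lag one, which is taken as given. Gaussian limits are known for elliptical vectors \citep{AFG05,Has06}, for light-tailed densities with smooth, convex, homothetic level sets \citep{BE07}, and for suitable polar representations, which also yield non-Gaussian limits \citep{FS10}. \citet{NW22} recover $\alpha$ and $\beta$ from the limit set of a sample cloud under conditions on the density, with $\beta=1/2$ corresponding to quadratic contact, and \citet{PW26} study such coefficients on block graphs. The limit set does not in general determine the residual law.

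In this paper we assume only that a limit exists, and ask what it can be for a typical conditioning variable. The cases with $\beta_j\le0$, which include asymptotic dependence and exact independence, remain non-parametric. When $\beta_j>0$ the answer is universal: the residuals are jointly Gaussian and $\beta_j=1/2$. We prove this for almost every weighted sum of an arbitrary random vector, where normality holds for general norming functions as well. We also prove it for single observations of almost every linear filter of a stationary series, which need be neither Markov nor mixing. For generic series this justifies the Gaussian copula, fixes the exponents, and shows that the forward and backward exponents agree. As with the extremal types theorem, we do not claim that a limit exists. Nor can the word ``generic'' be removed, since arbitrary residual laws and exponents can be prescribed in any countable set of directions.

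Our approach draws on two earlier ideas. The first is that a limit inherits symmetries from the limits taken at nearby places. This underlies the theory of tangent measures and tangent fields \citep{Pre87,Fal02}, and the high risk scenarios of \citet{BE07}, in which one limit law is assumed to hold uniformly over all half-spaces. The second is that an exponential family whose members are all of the same type is normal or gamma \citep{BKR99}. In our setting the limit may change arbitrarily from one direction to the next, and there is no density or tail bound with which to compare two directions. The main new step is a continuity argument in the threshold that supplies this comparison.

Section \ref{Not} sets out our notation and the classes of limits that we consider, and Section \ref{Res} states the main results. Section \ref{Comp} develops the comparison between nearby conditioning variables. Section \ref{Ex} gives examples and shows that the results are sharp. The theorems are proved in the appendices.

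\section{Notation and assumptions}\label{Not}

We write $1{\,:\,}d=\{1,\ldots,d\}$ and $\bm X_A=(X_j)_{j\in A}$, and $\bm e_i$ denotes the $i$th coordinate vector. Operations on vectors are componentwise. A normal law may have any mean, and a multivariate normal law may have a singular covariance matrix.

To compare different conditioning variables, we index thresholds by the \emph{level} $x$ at which their exceedance probability is $e^{-x}$. Let $T$ be a random variable and $\bm U=(U_j)_{j\in A}$ a random vector, with $A$ finite. Given continuous functions $q$, $\psi>0$, $\bm a$ and $\bm b>0$ on $[1,\infty)$, let
\[
\xi(x)=\frac{T-q(x)}{\psi(x)},\qquad \bm\zeta(x)=\frac{\bm U-\bm a(x)}{\bm b(x)},\qquad \mu_x=e^x\,\PP\{(\xi(x),\bm\zeta(x))\in\cdot\,\}.
\]
For a law $G$ on $\R^A$ with non-degenerate margins, let $\nu_G(dy,d\bm z)=e^{-y}dy\,G(d\bm z)$ on $\R\times\R^A$, and let $\bm Z\sim G$. We call $\M=(q,\psi,\bm a,\bm b,G)$ a \emph{model for $\bm U$ given $T$} if
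\begin{equation}\label{Model}
\mu_x\to\nu_G,\qquad x\to\infty .
\end{equation}
This means convergence of the integrals of all bounded continuous functions $f(y,\bm z)$ that vanish for $y$ below some constant. It is metrized by $D(\mu,\mu')=\sum_{k\ge1}2^{-k}\min\{1,\sup_f|\mu(f)-\mu'(f)|\}$, where the $k$th supremum is over $1$-Lipschitz functions with $|f|\le1$ that vanish for $y\le-k$. A model for $\bm U$ yields a model for each of its sub-vectors.

Assumption (\ref{Model}) is the usual one in a different form. Suppose that, given $T>u$, some location and scale normalization of $(T-u,\bm U)$, depending arbitrarily on $u$, converges to the independent pair $(E,\bm Z)$ as $u$ increases to the upper endpoint of $T$. Take $u=q(x)$ to be the $1-e^{-x}$ quantile. By independence, the normings of $\bm U$ at level $x$ also serve at level $x+y$ for bounded $y\ge 0$. By convergence of types, between these levels $\psi$ and $\bm b$ change by factors $1+o(1)$, $\bm a$ changes by $o(\bm b)$, and $q$ changes by $\{y+o(1)\}\psi$. Linear interpolation between integer levels then gives continuous functions satisfying (\ref{Model}).

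Let $r_j=b_j/\psi$ be the scale of the $j$th residual relative to that of the excess. We consider three nested classes. A model is
\begin{itemize}
\item \emph{unbounded} if every $r_j$ is unbounded;
\item \emph{regular} if every $r_j$ is regularly varying with some index $\beta_j>0$;
\item \emph{canonical} if it is regular, $\bm a=\bm\alpha q$ for a constant vector $\bm\alpha$, and
\begin{equation}\label{Weib}
q(x)/\{x\psi(x)\}\to p\quad\text{for some }p\in(0,\infty).
\end{equation}
\end{itemize}
Condition (\ref{Weib}) is that of a Weibull-type tail such as $\exp(-u^p)$. When all $\beta_j>0$, replacing $X_0$ by $u$ in the normings of (\ref{HT}) does not change the limit. Hence (\ref{HT}) is then a canonical model with $\psi=1$, $p=1$ and the same $\alpha_j$ and $\beta_j$. A Gaussian series on its own scale, with no correlation equal to $\pm1$ at a non-zero lag, has a canonical model with $p=2$, $b_j=1$ and $\beta_j=1/2$.

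\section{Generic limit laws}\label{Res}

\subsection{Conditioning on a weighted sum}

We first consider a block $\bm X=\bm X_{1:d}$ given a large value of $\bm w^T\bm X$, such as a weighted mean of the temperatures over several days. The following theorem, proved in Appendix \ref{AppA}, places no condition on the law of $\bm X$.

\begin{theorem}\label{ThmSum}
Let $\bm X$ be any random vector in $\R^d$. For Lebesgue almost every $\bm w\in\R^d$ and every non-empty $A\subseteq1{\,:\,}d$,
\begin{itemize}
\item[(i)] in every unbounded model for $\bm X_A$ given $\bm w^T\bm X$, the law $G$ is multivariate normal;
\item[(ii)] in every canonical model for $\bm X_A$ given $\bm w^T\bm X$, we have $\beta_j=1/2$ for all $j\in A$.
\end{itemize}
Moreover, for any pair of random variables $(T,U)$,
\begin{itemize}
\item[(iii)] there are at most countably many $s\in\R$ for which $U$ given $T+sU$ has a regular model with $G$ not normal, or a canonical model with $\beta\ne1/2$.
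\end{itemize}
\end{theorem}

On Laplace margins we can identify the parameters. Define
\[
h(\bm w)=\inf\{c>0:\EE\exp(\bm w^T\bm X/c)<\infty\}.
\]
By H\"older's inequality, $h$ is finite and convex. If the sample clouds of $\bm X$, scaled by the logarithm of the sample size, have a limit set, then $h$ is its support function, but we do not assume this. By Alexandrov's theorem $h$ has a Hessian $(\partial_{ij}h)$ almost everywhere. With $T=\bm w^T\bm X$, the Heffernan--Tawn limit takes the form
\begin{equation}\label{HTw}
\left.\bigg(\frac{T-u}{\psi},\ \frac{\bm X_A-\bm\alpha T}{T^{\bm\beta}}\bigg)\,\right|\,T>u\ \xrightarrow{D}\ (E,\bm Z),\qquad u\to\infty,
\end{equation}
where $\psi>0$ is a constant, $\beta_j<1$, and $(E,\bm Z)$ is as in (\ref{HT}). The next result is proved in Appendix \ref{AppB}.

\begin{theorem}\label{ThmHess}
Let $\bm X$ have Laplace margins. For almost every $\bm w$, whenever (\ref{HTw}) holds we have $\psi=h(\bm w)$ and $\alpha_j=\partial_j\log h(\bm w)$ for $j\in A$. Furthermore, $\beta_j=1/2$ if $\partial_{jj}h(\bm w)>0$, and $\beta_j\le0$ if $\partial_{jj}h(\bm w)=0$. The components of $\bm Z$ with exponent $1/2$ are jointly normal, and for these
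\[
\operatorname{cov}(Z_i,Z_j)=\partial_{ij}h(\bm w).
\]
\end{theorem}

Thus, up to its mean, the joint law of the residuals with growing scale is determined by the decay rates of univariate tails.

\subsection{Conditioning on a single observation}

We now return to the setting of (\ref{HT}). Let $\{Y_n\}_{n\in\Z}$ be a stationary series with
\begin{equation}\label{Mom}
\EE\exp(|Y_0|^{\varepsilon})<\infty\quad\text{for some }\varepsilon>0,
\end{equation}
for example any stationary series with Laplace margins. Let $B$ be the shift, $BY_n=Y_{n+1}$, and for $\bm s\in\ell^1(\Z)$ define the filtered series
\[
Y^{\bm s}_n=\exp\Big(\sum_{j\in\Z}s_jB^j\Big)Y_n .
\]
By the Wiener--L\'evy theorem, every absolutely summable filter with an absolutely summable inverse has this form, up to a sign and a shift in time.

Let the set of lags $J$ be $\{1,2,\ldots\}$, $\{-1,-2,\ldots\}$ or $\Z\setminus\{0\}$, according to whether we look forward, backward or both ways from the extreme event. By \emph{almost every filter} we mean almost every $\bm s$ under any given law on $\ell^1(\Z)$ whose coordinates are independent, with $s_j$ atomless for $j\in J$. Such filters may be arbitrarily close to the identity. We let the exponents depend on the lag, subject to
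\begin{equation}\label{Sub}
\beta_{i+j}<\beta_i+\beta_j\qquad\text{whenever } i,\,j,\,i+j\in J .
\end{equation}
This holds for a common exponent $\beta>0$. It also holds for the specification of \citet{AP23}, with one exponent $\beta^+>0$ at positive lags and another, $\beta^->0$, at negative lags.

\begin{theorem}\label{ThmTS}
Let $\{Y_n\}$ be stationary and satisfy (\ref{Mom}). Then the following holds for almost every filter. Suppose that functions $q$, $\psi$, $(a_j,b_j)_{j\in J}$ and a process $(Z_j)_{j\in J}$ give a regular model for $\bm Y^{\bm s}_A$ given $Y_0^{\bm s}$, for every finite $A\subset J$, and that (\ref{Weib}) and (\ref{Sub}) hold. Then $(Z_j)_{j\in J}$ is a Gaussian process. If the models are canonical, then $\beta_j=1/2$ for all $j\in J$.
\end{theorem}

In applications the series would be transformed to Laplace margins before the model is fitted. Let $\{X^{\bm s}_n\}$ be the result of applying this transformation to $\{Y^{\bm s}_n\}$. We say that $Y_0^{\bm s}$ has \emph{Weibull-type tails} if its distribution function is continuous and $\PP(\pm Y_0^{\bm s}>y)=L_\pm(y)\exp(-c_\pm y^p)$, where $p,c_\pm>0$ and $L_\pm$ are regularly varying.

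\begin{corollary}\label{CorLap}
Under (\ref{Mom}), the following holds for almost every filter. Suppose that $Y_0^{\bm s}$ has Weibull-type tails and that $\{X_n^{\bm s}\}$ satisfies (\ref{HT}) for all finite $A\subset J$, with $\alpha_j\neq0$ and with exponents $\beta_j\in(0,1)$ that obey (\ref{Sub}). Then the residual process is Gaussian and $\beta_j=1/2$ for all $j\in J$. In particular, in a two-sided model $\beta^-=\beta^+=1/2$.
\end{corollary}

Both results are proved in Appendix \ref{AppC}. The corollary also covers the scale function $1+(\alpha_jx)^\beta$, $\alpha_j>0$, of \citet{WT22} and \citet{AP23}, since this is asymptotically a constant multiple of $x^\beta$.

\section{Comparison of nearby models}\label{Comp}

The idea behind the results is as follows. If $U\approx\alpha u+u^\beta Z$ given $T>u$, and $T$ has an exponential tail, then conditioning on $T+\delta U$ should tilt the law of $Z$ by $e^{\theta z}$, with $\theta$ proportional to $u^\beta$. A small change in $\alpha$ shifts $Z$ by an amount proportional to $u^{1-\beta}$. The two effects agree only if $Z$ is normal and $\beta=1-\beta$. The difficulty is that the events on which $T$ and $T+\delta U$ are large might be almost disjoint. We deal with this by starting at a fixed level, where the two models are close, and raising the level until they first differ by a prescribed amount.

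\subsection{Convergence of models}

Let $\M_n$ be a model for $\bm U_n$ given $T_n$, and mark all its associated quantities with a subscript $n$. We write $\M_n\to\M$ if the norming functions converge locally uniformly and $\mu_{n,x_n}\to\nu_G$ for every sequence $x_n\to\infty$. When working with regular models we also require, for every $x_n\to\infty$ and $j\in A$, that
\begin{equation}\label{UnifRV}
r_{n,j}(x_n/2)/r_{n,j}(x_n)\to2^{-\beta_j},\qquad \log r_{n,j}(x_n)/\log x_n\to\beta_j .
\end{equation}
For canonical models, $\M_n\to\M$ implies $\bm\alpha_n\to\bm\alpha$. The next lemma shows that this uniformity is automatic outside a countable set.

\begin{lemma}\label{LemSep}
Let $S\subseteq\R$ and let a model $\M_s$ be given for each $s\in S$. There is a separable metric on $S$ such that convergence of $s_n$ to $s$ in this metric implies $|s_n-s|\to0$ and $\M_{s_n}\to\M_s$. In particular, all but countably many $s\in S$ are limits of this kind with $s_n\ne s$. The same holds simultaneously for countably many such families of models.
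\end{lemma}

\begin{proof}
For $x\ge2$ let $\epsilon_s(x)=D(\mu_{s,x},\nu_{G_s})$. For regular models, add to this the terms $|r_{s,j}(x/2)/r_{s,j}(x)-2^{-\beta_{s,j}}|$ and $|\log r_{s,j}(x)/\log x-\beta_{s,j}|$, $j\in A$. Then $\epsilon_s(x)\to0$. Let $K_s(k)$ be the least integer $K\ge2$ such that $\epsilon_s\le1/k$ on $[K,\infty)$. Map $s$ to $(s,\M_s,K_s)$, together with $\bm\beta_s$ in the regular case. Use locally uniform convergence for functions, weak convergence for $G_s$, and the product topology on $\N^{\N}$ for $K_s$. This embeds $S$ in a separable metric space.

If $s_n\to s$ in that space, then $K_{s_n}(k)=K_s(k)$ for each $k$ and all large $n$. So $\epsilon_{s_n}(x_n)\to0$ whenever $x_n\to\infty$, and $\M_{s_n}\to\M_s$. A separable metric space has at most countably many isolated points. For the last statement, take a countable product.
\end{proof}

\subsection{Links and exponential tilts}

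Fix $i\in A$ and suppose that $\M_n\to\M$, with all variables on one probability space. When levels $x_n\to\infty$ are given, functions are evaluated at $x_n$. We then write $V_n=o_\xi(1)$ if
\[
e^{x_n}\PP(|V_n|>\epsilon,\ |\xi|\le c)\to0\qquad\text{for all }\epsilon,c>0,
\]
and $V_n=O_\xi(1)$ if $\epsilon_nV_n=o_\xi(1)$ for all constants $\epsilon_n\to0$. The symbols $o_{\xi_n}(1)$ and $O_{\xi_n}(1)$ are defined with $\xi_n$ in place of $\xi$. Note that $\bm\zeta=O_\xi(1)$ and $\bm\zeta_n=O_{\xi_n}(1)$.

Let $\Gamma_n=(\theta_n,\tau_n,\log\kappa_n,\bm m_n,\log\bm\rho_n)$ be continuous functions on $[1,\infty)$ that tend to zero locally uniformly as $n\to\infty$. We call $(\Gamma_n)$ a \emph{link} if
\begin{equation}\label{Delta}
\Delta_n=(\xi+\theta_n\zeta_i,\ \bm\zeta)-(\tau_n+\kappa_n\xi_n,\ \bm m_n+\bm\rho_n\bm\zeta_n)
\end{equation}
is both $o_\xi(1)$ and $o_{\xi_n}(1)$ along any subsequence on which $x_n\to\infty$ and $\Gamma_n(x_n)$ is bounded.

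Let $\Theta_i(G)$ be the set of $\theta\in\R$ for which there are $\tau\in\R$, $\bm m\in\R^A$ and $\bm\rho>0$ with
\begin{equation}\label{Tilt}
e^{\theta z_i-\tau}G(d\bm z)=\PP(\bm m+\bm\rho\bm Z\in d\bm z).
\end{equation}
Since the margins of $G$ are non-degenerate, $\theta$ determines $\tau(\theta)$, $\bm m(\theta)$ and $\bm\rho(\theta)$. We put $\Gamma^G(\theta)=(\theta,\tau(\theta),0,\bm m(\theta),\log\bm\rho(\theta))$, so that $\Gamma^G(0)=0$.

\begin{lemma}\label{LemMatch}
Let $(\Gamma_n)$ be a link. For any levels $x_n\ge1$, every limit point of $\Gamma_n(x_n)$ equals $\Gamma^G(\theta)$ for some $\theta\in\Theta_i(G)$.
\end{lemma}

\begin{proof}
Along a bounded sequence of levels the limit is $0$. We may therefore suppose that $x_n\to\infty$ and $\Gamma_n(x_n)\to(\theta,\tau,\log\kappa,\bm m,\log\bm\rho)$. Write (\ref{Delta}) as $\Delta_n=W_n-W_n'$, and let $f$ be continuous with compact support. There is a constant $c$ such that $f(W_n)=f(W_n')=0$ outside $\{|\xi|\le c\}\cup\{|\xi_n|\le c\}$, an event of probability $O(e^{-x_n})$. As $f$ is uniformly continuous, $e^{x_n}\EE|f(W_n)-f(W_n')|\to0$.

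Both $\mu_{x_n}$ and $\mu_{n,x_n}$ tend to $\nu_G$. Hence $\nu_G$ has the same image under $(y,\bm z)\mapsto(y+\theta z_i,\bm z)$ as under $(y,\bm z)\mapsto(\tau+\kappa y,\bm m+\bm\rho\bm z)$, that is,
\[
e^{-y+\theta z_i}\,dy\,G(d\bm z)=\kappa^{-1}e^{-(y-\tau)/\kappa}\,dy\,\PP(\bm m+\bm\rho\bm Z\in d\bm z).
\]
This forces $\kappa=1$ and (\ref{Tilt}).
\end{proof}

\begin{lemma}\label{LemExit}
Let $(\Gamma_n)$ be a link in which every $\Gamma_n$ is an unbounded function. For each $c>0$ there are a subsequence and levels $x_n\to\infty$ such that $|\Gamma_n|\le c$ on $[1,x_n]$ and $\Gamma_n(x_n)\to\Gamma^G(\theta)$ with $0<|\theta|\le c$. In particular, $0$ is an accumulation point of $\Theta_i(G)$.
\end{lemma}

\begin{proof}
Let $x_n$ be the first level at which $|\Gamma_n|\ge c$. Then $x_n\to\infty$, and by continuity $|\Gamma_n(x_n)|=c$ for large $n$. By Lemma \ref{LemMatch}, a subsequence converges to some $\Gamma^G(\theta)$ of norm $c$. Since $\Gamma^G(0)=0$, we have $\theta\ne0$.
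\end{proof}

\subsection{Identification of the limit}

Part (a) of the next lemma is a form of a known characterization \citep{BKR99}. We include its short proof.

\begin{lemma}\label{LemTilt}
Suppose that $0$ is an accumulation point of $\Theta_i(G)$ for every $i\in A$.
\begin{itemize}
\item[(a)] If $A=\{i\}$ then, up to location and scale, $G$ is normal, gamma or reflected gamma. Let $\sigma^2$ be its variance and $2\gamma$ its skewness. Then $\Gamma^G$ is defined and continuous on $\{\theta:\gamma\sigma\theta<1\}$, and $\rho(\theta)=1/(1-\gamma\sigma\theta)$.
\item[(b)] If all margins of $G$ are normal, then $G$ is multivariate normal.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $K(\theta)=\log\EE e^{\theta Z}$. Some point of $\Theta_i(G)$ is interior to the interval on which $K$ is finite. The corresponding tilt has a moment generating function that is finite near $0$, and by (\ref{Tilt}) so does $G$. Thus $K$ is analytic near $0$. The skewness $K'''/(K'')^{3/2}$ of the tilted law equals $2\gamma$ at points that accumulate at $0$, and hence on a neighbourhood of $0$. Integration gives $K''(\theta)=\sigma^2/(1-\gamma\sigma\theta)^2$. This identifies $G$ as normal if $\gamma=0$, and as a translate of a gamma or reflected gamma law otherwise. The remaining claims are immediate for these laws.

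(b) The normalized tilt $G^{\bm\theta}(d\bm z)\propto e^{\bm\theta^T\bm z}G(d\bm z)$ exists for all $\bm\theta\in\R^A$. Let $\theta\in\Theta_i(G)$ and $\Phi(\bm z)=\bm m(\theta)+\bm\rho(\theta)\bm z$. Since $Z_i$ is normal, $\rho_i=1$. So $\Phi$ commutes with tilting in the direction $\bm e_i$, and $G^{k\theta\bm e_i}$ is the law of $\Phi^k(\bm Z)$ for every $k\in\Z$. By the Cauchy--Schwarz inequality,
\[
G^{k\theta\bm e_i}(|z_j|>C|k|)\le\PP(|Z_j|>C|k|)^{1/2}\exp\{k^2\theta^2\operatorname{var}(Z_i)/2\},
\]
which tends to $0$ as $|k|\to\infty$ if $C$ is large. Hence $\rho_j^k=O(|k|)$ as $k\to\pm\infty$, so $\rho_j=1$ for all $j$.

The set of $\bm\theta$ for which $G^{\bm\theta}$ is a translate of $G$ is a closed subgroup of $\R^A$. We have shown that it contains arbitrarily small non-zero multiples of every $\bm e_i$, so it is $\R^A$. The cumulant generating function of $G$ therefore has a constant Hessian.
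\end{proof}

We call a link \emph{standard} if, for some non-zero constants $\delta_n\to0$,
\begin{equation}\label{Std}
\theta_n=\delta_nr_i,\qquad\kappa_n=\psi_n/\psi,\qquad\bm\rho_n=\bm b_n/\bm b .
\end{equation}
If $\M$ is unbounded, then Lemma \ref{LemExit} applies to every standard link.

\begin{proposition}\label{PropMain}
Let $A=\{i\}$, and let $\M_n\to\M$ be regular models with a standard link. Then $G$ is normal. Suppose in addition that $\M$ is canonical and that there are constants $c_n$ with
\begin{equation}\label{Lin}
m_n(x_n)=c_nq(x_n)/b(x_n)+o(1)
\end{equation}
along any subsequence on which $x_n\to\infty$ and $\Gamma_n(x_n)$ is bounded. Then $\beta=1/2$.
\end{proposition}

\begin{proof}
By Lemma \ref{LemExit}, Lemma \ref{LemTilt}(a) applies to $G$. Take $x_n$ and $\theta\ne0$ from Lemma \ref{LemExit} with $c=1$. The sequence $\Gamma_n(x_n/2)$ is bounded, and $\theta_n(x_n/2)\to\theta'=2^{-\beta}\theta$. By Lemma \ref{LemMatch}, $\Gamma_n(x_n/2)\to\Gamma^G(\theta')$. By (\ref{UnifRV}), the ratio $\rho_n/\kappa_n=r_n/r$ has the same limit at $x_n/2$ as at $x_n$. Hence $\rho(\theta')=\rho(\theta)$, so $\gamma=0$ and $G$ is normal.

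It follows that $m(\theta)=\sigma^2\theta\neq0$ and $m(\theta')=2^{-\beta}m(\theta)$. In the canonical case $q/b$ is regularly varying with index $1-\beta$, by (\ref{Weib}). So (\ref{Lin}) gives $m(\theta')=2^{\beta-1}m(\theta)$, and therefore $\beta=1/2$.
\end{proof}

\section{Examples and sharpness}\label{Ex}

\subsection{A series with a limit in every direction}\label{ExLap}

Let $\{V_n\}$ be a stationary standard Gaussian series with correlations $\varrho_j$, and let $W$ be an independent unit exponential variable. The series $X_n=(2W)^{1/2}V_n$ has Laplace margins \citep{Opi16}. Consider a block $\bm X$ with correlation matrix $P$. Then $h(\bm w)=(\bm w^TP\bm w)^{1/2}$, and $T=\bm w^T\bm X$ is $h(\bm w)$ times a standard Laplace variable.

Suppose that $h>0$ and put $\bm\alpha=P\bm w/h^2$. Then $\bm X-\bm\alpha T=(2W)^{1/2}\bm V'$, where $\bm V'$ is independent of $(W,T)$ and normal with covariance $h\nabla^2h$. Given $T>u$, the ratio $2Wh/T$ tends to $1$ in probability. So (\ref{HTw}) holds for the components with $\partial_{jj}h>0$, with the parameters given by Theorem \ref{ThmHess}. When we condition on $X_0$, these are $\alpha_j=\varrho_j$ and $\operatorname{cov}(Z_i,Z_j)=\varrho_{i-j}-\varrho_i\varrho_j$. This is the conditional Gaussian form that \citet{AP23} adopt for the residual copula. Up to scale, the class is closed under filtering.

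\subsection{The role of the assumptions}

The restriction to unbounded models is needed. If $T$ and $U$ are independent Laplace variables and $|s|<1$, then $U$ given $T+sU$ has a model with $r=1$ and residual density proportional to $e^{sz-|z|}$. Non-normal limits thus occur on a whole interval of directions.

The exceptional set in Theorem \ref{ThmTS} can contain the identity filter. Let $Y_{n+1}=\varrho Y_n+\epsilon_{n+1}$, where $0<\varrho<1$ and the innovations are independent with density proportional to $\exp(-|y|^p)$, $p>1$. The marginal law is in the Gumbel domain of attraction and satisfies (\ref{Weib}), with $\psi$ regularly varying of index $1/p-1$ \citep{Roo86}. For $j>0$, the difference $Y_j-\varrho^jY_0$ is independent of $Y_0$. There is therefore a canonical forward model with $b_j=1$ and $\beta_j=1-1/p$, and its residuals are not Gaussian unless $p=2$.

Theorem \ref{ThmTS} says that limits of this kind do not survive a generic filter, however close it is to the identity. This is an asymptotic statement. In the argument of Section \ref{Comp}, a perturbation of size $\delta$ takes effect at levels of order $|\delta|^{-1/\beta}$, which may lie beyond the range of any data.

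\subsection{Prescribing the exceptional directions}

The last result, proved in Appendix \ref{AppD}, is a converse to Theorem \ref{ThmSum}(iii).

\begin{theorem}\label{ThmSharp}
Let $C\subset\R$ be countable. For each $s\in C$, let $\beta_s\in(0,1)$ and let $G_s$ be a non-degenerate law on $\R$. There is a pair $(T,U)$ such that $U$ given $T+sU$ has a limit of the form (\ref{HTw}) with exponent $\beta_s$ and residual law $G_s$ for every $s\in C$, and with exponent $1/2$ and a normal residual for almost every other $s$.
\end{theorem}

Consequently, an assignment of exponents in $(0,1)$ and residual laws to a set of directions, nowhere equal to $1/2$ together with a normal law, is realized by some pair if and only if the set is countable.

\appendix

\section{Proof of Theorem \ref{ThmSum}}\label{AppA}

\begin{proof}
\emph{Step 1: lines.} Fix $T$, $\bm U$ and $i\in A$. For $s$ in some set $S$, let $\M_s$ be an unbounded model for $\bm U$ given $T+sU_i$. Suppose that $s_n\to s$ as in Lemma \ref{LemSep}, with $\delta_n=s_n-s\ne0$, and write $\M_n=\M_{s_n}$ and $\M=\M_s$. Define $\Gamma_n$ by (\ref{Std}) and
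\[
\tau_n=(q_n-q-\delta_na_i)/\psi,\qquad\bm m_n=(\bm a_n-\bm a)/\bm b .
\]
Then $\Gamma_n\to0$ locally uniformly and $\Delta_n=0$, so this is a standard link. For canonical models,
\begin{equation}\label{cn}
m_{n,j}=c_{n,j}\,q/b_j+\alpha_{n,j}\tau_n/r_j,\qquad c_{n,j}=\alpha_{n,j}(1+\delta_n\alpha_i)-\alpha_j,
\end{equation}
which gives (\ref{Lin}) because $r_j\to\infty$.

Now let $S$ be the set of $s$ admitting an unbounded model for which $0$ is not an accumulation point of $\Theta_i(G)$, and choose one such model for each $s$. By Lemma \ref{LemExit}, every point of $S$ is isolated in the metric of Lemma \ref{LemSep}. So $S$ is countable. The same argument, with Proposition \ref{PropMain} in place of Lemma \ref{LemExit}, proves (iii).

\emph{Step 2: gamma limits occur on a null set.} Let $S$ now be the set of $s$ for which a scalar $U$ given $T+sU$ has an unbounded model $\M_s$ with $G_s$ not normal. We show that $S$ is Lebesgue null. By Step 1 and Lemma \ref{LemTilt}(a), after removing a countable set we may assume that each $G_s$ is of gamma or reflected gamma type, with skewness $2\gamma_s\ne0$. Replacing $(U,s)$ by $(-U,-s)$ changes the sign of the skewness, so it is enough to treat the points with $\gamma_s>0$. Rescale $b_s$ so that $G_s$ has unit variance, and give $S$ the metric of Lemma \ref{LemSep}. Put $\ell_s=1/r_s$ and $\underline\ell_s(x)=\min_{[1,x]}\ell_s$. Then $\underline\ell_s(x)$ is positive and tends to $0$ as $x\to\infty$.

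We claim that for $s\in S$ and $\eta>0$ there is a neighbourhood of $s$ in which every $s'<s$ satisfies, for all $x\ge1$,
\begin{equation}\label{Claim}
s-s'\le\underline\ell_s(x)\quad\Longrightarrow\quad\ell_{s'}(x)\ge(1-\eta)\ell_s(x)+\gamma_s(s-s').
\end{equation}
If not, (\ref{Claim}) fails at some levels $x_n$ for a sequence $s_n\to s$ with $s_n<s$. For the link of Step 1 we then have $\theta_n\in[-1,0]$ on $[1,x_n]$. By Lemma \ref{LemTilt}(a) we can choose $c>\max_{[-1,0]}|\Gamma^{G_s}|$. By Lemma \ref{LemMatch}, for large $n$ the function $|\Gamma_n|$ does not take the value $c$ on $[1,x_n]$. It is continuous and $\Gamma_n(1)\to0$, so it stays below $c$ there. Along a subsequence, therefore, $\Gamma_n(x_n)\to\Gamma^{G_s}(\theta)$ and
\[
\ell_{s_n}(x_n)/\ell_s(x_n)=\kappa_n(x_n)/\rho_n(x_n)\to1-\gamma_s\theta .
\]
But the failure of (\ref{Claim}) says that this ratio is less than $1-\eta-\gamma_s\theta_n(x_n)$. This contradiction proves the claim.

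Split $S$ according to a rational lower bound $\gamma\in(0,1]$ for $\gamma_s$ and a rational lower bound for the radius of the neighbourhood corresponding to $\eta=\gamma/8$. By separability, split each part further into countably many pieces of diameter smaller than that radius. On each piece $S'$, for all $s'<s$ in $S'$ and all $x$,
\begin{equation}\label{Step}
s-s'\le\underline\ell_s(x)\quad\Longrightarrow\quad\underline\ell_{s'}(x)\ge(1-\gamma/8)\,\underline\ell_s(x)+\gamma(s-s').
\end{equation}
Suppose that $S'$ has positive outer measure. Then it contains a point $s$ of outer density one. With $\omega=1/(1+\gamma/4)$, we can choose $s_k\in S'$ with $s-s_k=\{1+o(1)\}\omega^k$. Put $v_k=\tfrac43(1-\omega)\omega^{k-1}$. There is a $k_0$ such that $v_{k+1}/2\le s_{k+1}-s_k\le v_{k+1}$ for $k\ge k_0$. For these $k$, (\ref{Step}) shows that
\[
\underline\ell_{s_{k+1}}(x)\ge v_{k+1}\quad\Longrightarrow\quad\underline\ell_{s_k}(x)\ge(1+3\gamma/8)v_{k+1}\ge v_k .
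\]
Fix $x$. Applying (\ref{Step}) to the pair $s_k<s$ gives $\underline\ell_{s_k}(x)\ge(1-\gamma/8)\underline\ell_s(x)\ge v_k$ for all large $k$. By downward induction, $\underline\ell_{s_{k_0}}(x)\ge v_{k_0}$. As $x$ was arbitrary, this contradicts $\underline\ell_{s_{k_0}}(x)\to0$. Hence $S$ is null.

\emph{Step 3: from lines to $\R^d$.} For $i\in A\subseteq1{\,:\,}d$, let $\mathcal N_{A,i}$ be the set of $\bm w$ for which at least one of the following exists, given $\bm w^T\bm X$:
\begin{itemize}
\item an unbounded model for $\bm X_A$ such that $0$ is not an accumulation point of $\Theta_i(G)$;
\item an unbounded model for $X_i$ with $G$ not normal;
\item a canonical model for $X_i$ with $\beta_i\ne1/2$.
\end{itemize}
By Steps 1 and 2, $\mathcal N_{A,i}$ meets every line parallel to $\bm e_i$ in a null set.

To use Fubini's theorem we check measurability. The tuples $(\bm w,q,\psi,\bm a,\bm b,G,\bm\alpha,\bm\beta,p)$ form a Polish space, and $D(\mu_x,\nu_G)$ is continuous in the tuple and $x$. So (\ref{Model}) is a Borel condition. So are non-degeneracy, normality and the conditions defining the three classes of models, where regular variation is expressed through uniform convergence of $r_j(\lambda x)/r_j(x)$ for $\lambda\in[1,2]$. Testing against continuous functions of compact support shows that (\ref{Tilt}) is a closed relation between $G$ and $(\theta,\tau,\bm m,\bm\rho)$. Hence, for each $k$, the set of $G$ satisfying (\ref{Tilt}) for some $0<|\theta|<1/k$ is a countable union of closed sets. It follows that $\mathcal N_{A,i}$ is a union of projections of Borel sets. It is therefore analytic, and so universally measurable.

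Thus each $\mathcal N_{A,i}$ is null. Outside their union, (ii) holds by definition and (i) follows from Lemma \ref{LemTilt}(b).
\end{proof}

\section{Proof of Theorem \ref{ThmHess}}\label{AppB}

\begin{proof}
Suppose that (\ref{HTw}) holds at $\bm w$. Then $u^{-1}\log\PP(T>u)\to-1/\psi$, so $\psi=h(\bm w)$. For $j\in A$, $\delta\in\R$ and $\epsilon>0$, we have $T+\delta X_j>(1+\delta\alpha_j-\epsilon)u$ with conditional probability tending to one. Hence $h(\bm w+\delta\bm e_j)\ge h(\bm w)(1+\delta\alpha_j)$. So $h(\bm w)\alpha_j$ is a subgradient of $h$ along $\bm e_j$, and is therefore the $j$th component of some subgradient of $h$ at $\bm w$.

We use Alexandrov's theorem in the following form \citep[Theorem 14.25]{Vil09}. For almost every $\bm w$, all subgradients of $h$ at $\bm w+\bm v$ equal $\nabla h(\bm w)+\nabla^2h(\bm w)\bm v+o(|\bm v|)$ as $\bm v\to0$. We restrict attention to a Borel set of full measure of such $\bm w$, on which $\nabla^2h$ is a Borel function. There $\alpha_j=\partial_j\log h$. Suppose that (\ref{HTw}) also holds at $\bm w+\delta_n\bm e_i$, where $i\in A$ and $\delta_n\to0$, with slopes $\bm\alpha_n\to\bm\alpha$. Writing $h_n=h(\bm w+\delta_n\bm e_i)$, we have
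\[
h_n=h(1+\delta_n\alpha_i)+o(\delta_n),\qquad h_n\alpha_{n,j}=h\alpha_j+\delta_n\partial_{ij}h+o(\delta_n).
\]
The constants in (\ref{cn}) therefore satisfy
\begin{equation}\label{Hess}
h\,c_{n,j}/\delta_n\to\partial_{ij}h(\bm w).
\end{equation}
Below we take $q\ge1$ and $\bm b=q^{\bm\beta}$. It suffices to prove each remaining claim at points that are approached, along a line parallel to $\bm e_i$ and in the sense of Lemma \ref{LemSep}, by points with limits of the same kind. The set on which the claim fails is then countable on each such line, and so is null as in Step 3 of Appendix \ref{AppA}.

\emph{Positive exponents.} Restrict $A$ to the indices with $\beta_j>0$. The model is then canonical, so by Theorem \ref{ThmSum} we may assume that all these exponents equal $1/2$ and that $G$ is normal, with covariance $\Sigma$ say. Then $m_j(\theta)=\Sigma_{ij}\theta$. Use the link of Step 1, for which $\theta_n=\delta_nq^{1/2}/h$, and take $x_n$ and $\theta\ne0$ from Lemma \ref{LemExit}. By (\ref{cn}) and (\ref{Hess}),
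\[
\Sigma_{ij}\theta=\lim_n m_{n,j}(x_n)=\lim_n\,(h\,c_{n,j}/\delta_n)\,\theta_n(x_n)=\theta\,\partial_{ij}h .
\]
So $\Sigma_{ij}=\partial_{ij}h$, and in particular $\partial_{ii}h>0$.

\emph{Non-positive exponents.} It remains to show that $\beta_i\le0$ implies $\partial_{ii}h=0$. Take $A=\{i\}$ and drop the index. Here the random centring matters, so we redefine $\zeta=(X_i-\alpha T)/b$, and likewise $\zeta_n$. Then (\ref{Model}) holds. Lemmas \ref{LemSep}--\ref{LemExit} make no use of the way in which $\zeta$ is centred, so they still apply, with the constant $\alpha$ in place of the function $a$. Put $\tilde\psi_n=(1+\delta_n\alpha)\psi$ and $\tilde b_n=(1-\delta_n\alpha_n)b$, and define
\[
\theta_n=\frac{\delta_nb}{\tilde\psi_n},\quad\tau_n=\frac{q_n-(1+\delta_n\alpha)q}{\tilde\psi_n},\quad\kappa_n=\frac{\psi_n}{\tilde\psi_n},\quad m_n=\frac{c_nq}{\tilde b_n},\quad\rho_n=\frac{b_n}{\tilde b_n},
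\]
with $c_n$ as in (\ref{cn}). Then $\Gamma_n\to0$ locally uniformly. From $T_n=(1+\delta_n\alpha)T+\delta_nb\zeta$ and $b_n\zeta_n=\tilde b_n\zeta-c_nT$ we obtain $\Delta_n=(0,\,m_n\psi\xi/q)$, and hence
\[
(1+\theta_nm_n\psi/q)\,\xi=\tau_n+\kappa_n\xi_n-\theta_n(m_n+\rho_n\zeta_n).
\]
If $x_n\to\infty$ and $\Gamma_n(x_n)$ is bounded, this shows that $\xi=O_{\xi_n}(1)$. As $\psi/q\to0$, it follows that $(\Gamma_n)$ is a link.

Since $\beta\le0$, we have $\theta_n\to0$ uniformly on $[1,\infty)$. If $c_n\neq0$ for infinitely many $n$, then $m_n$ is unbounded for these $n$, and Lemma \ref{LemExit} gives a limit with $\theta\ne0$, which is impossible. So $c_n=0$ for large $n$, and $\partial_{ii}h=0$ by (\ref{Hess}).
\end{proof}

\section{Proofs of Theorem \ref{ThmTS} and Corollary \ref{CorLap}}\label{AppC}

\begin{proof}[Proof of Theorem \ref{ThmTS}]
Call a collection of models satisfying the hypotheses of the theorem a \emph{system}. Fix a finite $A\subset J$ and $i\in A$. Suppose that we have systems at $\bm s$ and at $\bm s+\delta_n\bm e_i$, where $0\ne\delta_n\to0$, and that the models converge for every finite set of lags. We construct a standard link for the set $A$.

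Write $U_j=Y_j^{\bm s}$ and $U_{n,j}=Y_j^{\bm s+\delta_n\bm e_i}$, so that
\begin{equation}\label{Series}
U_{n,j}=\sum_{k\ge0}\frac{\delta_n^k}{k!}U_{j+ki},\qquad U_j=\sum_{k\ge0}\frac{(-\delta_n)^k}{k!}U_{n,j+ki}.
\end{equation}
At lag zero put $a_0=q$, $b_0=\psi$, $\zeta_0=\xi$ and $\beta_0=0$, and similarly in the $n$th system. Choose an integer $N\ge2$ with $N\beta_i>2+1/\varepsilon$, where $\varepsilon$ is as in (\ref{Mom}). Define $\Gamma_n$ by (\ref{Std}) and
\[
\hat a_{n,j}=\sum_{k<N}\frac{\delta_n^k}{k!}a_{j+ki},\qquad\tau_n=\frac{q_n-\hat a_{n,0}}{\psi},\qquad m_{n,j}=\frac{a_{n,j}-\hat a_{n,j}}{b_j}.
\]
Then $\Gamma_n\to0$ locally uniformly. Let $x=x_n\to\infty$ with $\Gamma_n(x)$ bounded. As $\theta_n(x)$ is bounded, $|\delta_n|\le x^{-\beta_i+o(1)}$.

We first bound the tails of the series. By (\ref{Mom}), the $L^x$ norm of $Y_0$ is at most $Cx^{1/\varepsilon}$. The inequalities of Minkowski and Markov then give, for any $\bm c\in\ell^1(\Z)$,
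\[
\PP\Big(\Big|\sum_lc_lY_l\Big|>\|\bm c\|_1\,x^{1+1/\varepsilon}\Big)\le(C/x)^x=o(e^{-x}).
\]
The terms with $k\ge N$ in either series of (\ref{Series}) form such a sum, with $\|\bm c\|_1=O(|\delta_n|^N)$. By (\ref{Weib}), $q$ is eventually positive, and as $e^x\PP(U_0>q)\to1$ it is eventually bounded away from zero. So $1/\psi=O(x)$. By the choice of $N$, the tails are $o(\psi)$, and hence $o(b_j)$, outside an event of probability $o(e^{-x})$.

Next, let $j\in J\cup\{0\}$ and $k\ge1$, with $(j,k)\ne(0,1)$. Induction on $k$ using (\ref{Sub}) gives $\beta_{j+ki}<\beta_j+k\beta_i$. Therefore
\begin{equation}\label{Small}
\delta_n^k\,b_{j+ki}/b_j\to0,\qquad\delta_n^k\,b_{n,j+ki}/b_j\to0,
\end{equation}
where the second limit uses (\ref{UnifRV}) and the boundedness of $\kappa_n$. Each $\zeta_l$ is $O_\xi(1)$, so the first series in (\ref{Series}) yields
\begin{align*}
\tau_n+\kappa_n\xi_n&=(U_{n,0}-\hat a_{n,0})/\psi=\xi+\theta_n\zeta_i+o_\xi(1),\\
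m_{n,j}+\rho_{n,j}\zeta_{n,j}&=(U_{n,j}-\hat a_{n,j})/b_j=\zeta_j+o_\xi(1),\qquad j\in A .
\end{align*}
Thus $\Delta_n=o_\xi(1)$ and $\xi_n=O_\xi(1)$.

Up to non-random terms, the components of $\Delta_n$ are $(U_0+\delta_nU_i-U_{n,0})/\psi$ and $(U_j-U_{n,j})/b_j$. Expand them by the second series in (\ref{Series}). The first numerator contains only terms $\delta_n^kU_{n,ki}$ with $k\ge2$, and the second only terms $\delta_n^kU_{n,j+ki}$ with $k\ge1$. Each $\zeta_{n,l}$ is $O_{\xi_n}(1)$. So by (\ref{Small}) and the tail bound, $\Delta_n=d_n+o_{\xi_n}(1)$ for some non-random vectors $d_n$. Since $\xi_n=O_\xi(1)$, we have $\liminf_n e^{x}\PP(|\xi|\le1,|\xi_n|\le c)>0$ for large $c$. Both descriptions of $\Delta_n$ apply on this event, so $d_n\to0$. Hence $(\Gamma_n)$ is a standard link.

For canonical systems, $\hat a_{n,j}=\hat\alpha_{n,j}q$ for constants $\hat\alpha_{n,j}$, and
\[
m_{n,i}=(\alpha_{n,i}\hat\alpha_{n,0}-\hat\alpha_{n,i})\,q/b_i+\alpha_{n,i}\tau_n/r_i ,
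\]
so (\ref{Lin}) holds. We now apply Lemma \ref{LemExit} to the set $A$, and Proposition \ref{PropMain} to the set $\{i\}$. These show that, for the system at $\bm s$, the point $0$ is an accumulation point of $\Theta_i(G)$, where $G$ is the law of $\bm Z_A$; that $Z_i$ is normal; and that $\beta_i=1/2$ in the canonical case.

Let $\mathcal N_{A,i}$ be the set of $\bm s$ admitting a system for which one of these three conclusions fails. By Lemma \ref{LemSep}, it meets every line parallel to $\bm e_i$ in a countable set. The map $\bm s\mapsto Y_j^{\bm s}$ is continuous from $\ell^1(\Z)$ to $L^1$, so $\mathcal N_{A,i}$ is analytic as in Step 3 of Appendix \ref{AppA}. Since $s_i$ is atomless and independent of the other coordinates, $\mathcal N_{A,i}$ has probability zero. There are countably many pairs $(A,i)$, and outside the union of these sets the theorem follows from Lemma \ref{LemTilt}(b).
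\end{proof}

\begin{proof}[Proof of Corollary \ref{CorLap}]
The transformation from the Laplace scale back to that of $Y^{\bm s}$ sends $\pm v$ to $\pm(v/c_\pm)^{1/p}\{1+O(v^{-1}\log v)\}$ as $v\to\infty$. The variable $Y_0^{\bm s}$ is in the Gumbel domain of attraction, and we may take $q(x)=(x/c_+)^{1/p}\{1+O(x^{-1}\log x)\}$, positive on $[1,\infty)$, and $\psi(x)=q(x)/(px)$.

Given $Y_0^{\bm s}>q(x)$, we have $X_j^{\bm s}=\alpha_jx+x^{\beta_j}\zeta_j$, where the normalized excess and the $\zeta_j$ converge jointly to $E$ and the $Z_j$. Put $\tilde\alpha_j=\pm(|\alpha_j|c_+/c_\pm)^{1/p}$, where the sign is that of $\alpha_j$. Since $\alpha_j\ne0$ and $0<\beta_j<1$, a first-order expansion gives
\[
Y_j^{\bm s}=\tilde\alpha_jq(x)+\psi(x)\,x^{\beta_j}\{(\tilde\alpha_j/\alpha_j)\zeta_j+o_p(1)\}.
\]
So $Y^{\bm s}$ has a canonical system with the same exponents, whose residuals are positive multiples of the $Z_j$. Theorem \ref{ThmTS} now applies.
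\end{proof}

\section{Proof of Theorem \ref{ThmSharp}}\label{AppD}

\begin{proof}
Put $h(s)=(1+s^2)^{1/2}$. Let $Q_0$ be the law of $(T,U)=(2W)^{1/2}(V_1,V_2)$, where $W$ is unit exponential, $V_1$ and $V_2$ are standard normal, and all three are independent. By Section \ref{ExLap}, $Q_0(T+sU>u)=e^{-u/h(s)}/2$ for $u>0$, and under $Q_0$ the limit has exponent $1/2$ and a normal residual for every $s$.

Enumerate $C$ as $s_1,s_2,\ldots$. Let $R$ have density $ye^{-y}$, $y>0$, and let $Z\sim G_{s_k}$ be independent of $R$. Let $Q_k$ be the law of the pair $(T,U)$ defined by
\[
T+s_kU=h(s_k)R,\qquad U=\frac{s_kR}{h(s_k)}+\{h(s_k)R\}^{\beta_{s_k}}Z\,\mathbf 1\{|Z|\le\log(1+R)\}.
\]
Under $Q_k$ the required limit holds at $s_k$, and $e^{u/h(s_k)}Q_k(T+s_kU>u)\to\infty$. For $s\ne s_k$ we have $T+sU=R(1+ss_k)/h(s_k)+o(R)$ as $R\to\infty$, uniformly in $Z$. By the Cauchy--Schwarz inequality, $(1+ss_k)/h(s_k)<h(s)$. Hence $e^{u/h(s)}Q_k(T+sU>u)$ tends to $0$, and has a finite supremum $M_k(s)$ over $u\ge0$.

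Choose $\pi_k\in(0,2^{-k-1}]$ so small that $\pi_kM_k(s)\le2^{-k}$ for $s\in\{s_1,\ldots,s_{k-1}\}$, and for all $s\in[-k,k]$ outside a set of measure at most $2^{-k}$. Let $(T,U)$ have law $\sum_{k\ge0}\pi_kQ_k$, where $\pi_0=1-\sum_{k\ge1}\pi_k$. At $s=s_k$, dominated convergence shows that the components other than $Q_k$ contribute $O(e^{-u/h(s)})$ to $\PP(T+sU>u)$. So the conditional limit is that under $Q_k$. For almost every $s\notin C$, the Borel--Cantelli lemma gives $\sum_{k\ge1}\pi_kM_k(s)<\infty$. The components other than $Q_0$ then contribute $o(e^{-u/h(s)})$, and the conditional limit is that under $Q_0$.
\end{proof}

\end{document}
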